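# Higher-order derivatives of invariant functions: polar representations and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihula and Vybíral expressed $|\nabla^nF|^2$, for a radial function $F$ on $\mathbb R^d$, as a sum of squares in its profile. We extend this to every polar representation of a compact connected Lie group. This class covers block-radial functions and functions of eigenvalues or singular values of matrices. The extension is a two-sided pointwise estimate, uniform up to the singular orbits, whose lower bound is their identity in the radial case. We also prove a version on all symmetric spaces of noncompact type, and exact identities for block-radial functions, hyperbolic spaces and spheres. As applications, we characterize invariant Sobolev functions of every order and determine exactly when the Sobolev norm is equivalent to the ordinary weighted Sobolev norm of the profile.

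## 1. Introduction

Throughout, $|\nabla^nF|$ is the Frobenius norm of the tensor of $n$-th derivatives. With $(a)_j=a(a+1)\cdots(a+j-1)$, put

$$c_{n,j}(m)=\frac{n!}{(n-2j)!}\,\frac{(m/2)_j}{j!}.$$

### 1.1 Previous results

Let $F(x)=g(|x|)$ on $\mathbb R^d$ and $\mathcal Dg=g'/r$. The main theorem of Mihula and Vybíral [MV] is

$$|\nabla^nF|^2=\sum_{0\le j\le n/2}c_{n,j}(d-1)\,\big[(\mathcal D^jg)^{(n-2j)}\big]^2. \tag{1}$$

It yields a description of radial Sobolev spaces for all $n$ and $1\le p<\infty$. Ostermann [O] had obtained a different description, using a formula of Lyons and Zumbrun [LZ]. De Figueiredo, dos Santos and Miyagaki [FSM] showed that the ordinary weighted Sobolev norm of $g$ suffices when $(n-1)p<d$.

Open Problem 3 of [MV] asks for extensions to other symmetries, and for a characterization on hyperbolic space with no restriction on the parameters. The best results I know in these directions are the following.

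* **Curved spaces.** Do Ó, Lu and Ponciano [DLP1, DLP2] treat hyperbolic spaces and spherically symmetric manifolds. They prove the one-sided bound $|\nabla^nF|\ge|g^{(n)}|$. On bounded balls they characterize radial $W^{n,p}$ functions when $(n-1)p<d$.
* **Block-radial functions.** Dota and Skrzypczak [DS] study Sobolev traces for $1<p<\infty$. See the comment after Theorem 5.
* **Functions of eigenvalues.** Such a function of a symmetric matrix is $C^n$ if and only if its restriction to diagonal matrices is. This is due to Ball [B] for $n\le2$ and Sylvester [Sy] in general. Formulas for derivatives appear in [Si, Se].
* **Isotropy representations of symmetric spaces.** Restriction theorems are known in $C^\infty$ (Dadok [D1]) and in ultradifferentiable classes (Rainer [R]).

### 1.2 Setting

Let a compact connected Lie group $K$ act orthogonally on a Euclidean space $V$. The action is *polar* if some subspace $\Sigma$, called a section, meets every orbit and always does so orthogonally. By Dadok [D2], the orbits are those of the isotropy representation of a symmetric space, possibly with a Euclidean factor.

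The Weyl group $W=N_K(\Sigma)/Z_K(\Sigma)$ is a finite reflection group on $\Sigma$. Fix an open chamber $C$. Let $R$ be the set of unit normals $\alpha$ to the mirrors, oriented so that $t_\alpha(x):=\langle\alpha,x\rangle>0$ on $C$. Let $\Pi\subset R$ consist of the normals to the walls of $C$. The set $\Pi$ is linearly independent, every element of $R$ is a nonnegative combination of $\Pi$, and the reflections $s_\alpha$, $\alpha\in\Pi$, generate $W$.

We use the following standard facts [D2, PT, H1, H2].

**(P1)** There is an orthogonal decomposition $V=\Sigma\oplus\bigoplus_{\alpha\in R}V_\alpha$. The multiplicities $m_\alpha=\dim V_\alpha\ge1$ agree on $W$-conjugate mirrors. The tangent space at $y\in\Sigma$ to the orbit of $y$ is $\bigoplus_{t_\alpha(y)\ne0}V_\alpha$.

**(P2)** For $y\in\Sigma$, the identity component $K_y^0$ of the stabilizer acts polarly on the *slice* $N_y=\Sigma\oplus\bigoplus_{t_\alpha(y)=0}V_\alpha$. Its section is $\Sigma$, and its mirrors are those through $y$, with the same spaces $V_\alpha$. If $y\in\overline C$, the chamber of the slice containing $C$ has wall normals $\{\alpha\in\Pi:t_\alpha(y)=0\}$. If $y$ lies on just one mirror $\alpha^\perp$, then $K_y^0$ fixes that mirror pointwise and is transitive on the spheres of $\mathbb R\alpha\oplus V_\alpha$.

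**(P3)** (Chevalley.) Every $W$-invariant polynomial on $\Sigma$ extends to a $K$-invariant polynomial on $V$ of the same degree.

**(P4)** The orbit of $X\in V$ meets $\overline C$ in exactly one point $\lambda(X)$. The map $K/Z_K(\Sigma)\times C\to K\cdot C$ is a diffeomorphism onto an open set whose complement is a finite union of submanifolds of codimension at least two. For some $c>0$,

$$\int_V h\circ\lambda=c\int_C h\,w,\qquad w=\prod_{\alpha\in R}t_\alpha^{m_\alpha}.$$

An invariant function thus has the form $F=g\circ\lambda$. We call $g$ its *profile*. Derivatives of $g$ are taken in $\Sigma$. Define

$$\mathcal D_\alpha=\frac1{t_\alpha}\,\partial_\alpha,\qquad B_n(g)=\sum_{\alpha\in R}\ \sum_{1\le j\le n/2}c_{n,j}(m_\alpha)\,|\nabla^{n-2j}\mathcal D_\alpha^jg|^2,$$

$$E_n(g)=|\nabla^ng|+\sum_{\alpha\in\Pi}\ \sum_{1\le j\le n/2}|\nabla^{n-2j}\mathcal D_\alpha^jg|.$$

For radial functions, $\Sigma=\mathbb R$ and there is one mirror, with $m=d-1$. For real symmetric or complex Hermitian matrices, $\lambda(X)$ is the ordered vector of eigenvalues, $m_\alpha=1$ or $2$ respectively, and the operators $\mathcal D_\alpha$ are $(\partial_i-\partial_j)/(x_i-x_j)$.

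Constants in $\lesssim$ and $\approx$ depend only on the representation or symmetric space, the order of differentiation, and $p$ where it occurs.

### 1.3 New results

**Theorem 1.** *For every polar representation and every $n\ge1$ there is a constant $A$ with the following property. If $g$ is $C^n$ near $x\in C$ and $F=g\circ\lambda$, then at $x$*

$$|\nabla^ng|^2+B_n(g)\ \le\ |\nabla^nF|^2\ \le\ |\nabla^ng|^2+A\,B_n(g). \tag{2}$$

*The first inequality is an equality when there is only one mirror. Moreover, the walls of $C$ suffice:*

$$|\nabla^nF|\approx E_n(g)\quad\text{at }x. \tag{3}$$

The case $\Sigma=\mathbb R$ is (1). Since $|\nabla^nF|$ is $K$-invariant, Theorem 1 applies on all of $K\cdot C$. There are no lower-order error terms, and the constants stay bounded where several mirrors meet, for instance where several eigenvalues collide. One cannot take $A=1$ in general: for symmetric $N\times N$ matrices and fixed $n\ge3$, the best $A$ has order exactly $N^{n-2}$ (Section 3.4).

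We obtain exact identities in two further settings. The second needs some notation. On $\mathbb H^d$ put $\kappa=-1$ and $\operatorname{ct}=\coth$. On $\mathbb S^d$ put $\kappa=1$ and $\operatorname{ct}=\cot$. Let

$$P_k(\partial)=\prod_{i=0}^{k-1}\big(\partial-(k-1-2i)\sqrt{-\kappa}\,\big),\qquad D_\mu g=\operatorname{ct}(r)\,g'+\kappa\mu g .$$

Thus $P_0=1$, $P_1=\partial$, $P_2=\partial^2+\kappa$ and $P_3=\partial^3+4\kappa\partial$. Define a symmetric tensor by

$$\nabla^{[n]}F(v,\dots,v)=P_n(\partial_s)F(\exp sv)\big|_{s=0}\qquad(|v|=1).$$

It is the symmetrized $n$-th covariant derivative plus curvature terms of lower order.

**Theorem 2.**

*(a) Let $F(y,X_1,\dots,X_q)=g(y,|X_1|,\dots,|X_q|)$, where $y\in\mathbb R^l$ and $0\ne X_i\in\mathbb R^{m_i+1}$. Write $t_i=|X_i|$ and $\mathcal D^J=\prod_i(t_i^{-1}\partial_{t_i})^{j_i}$ for $J\in\mathbb N_0^q$. Then*

$$|\nabla^nF|^2=\sum_{2|J|\le n}\frac{n!}{(n-2|J|)!}\prod_{i=1}^q\frac{(m_i/2)_{j_i}}{j_i!}\ \big|\nabla^{n-2|J|}\mathcal D^Jg\big|^2 .$$

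*(b) Let $F=g(r)$ on $\mathbb H^d$ or $\mathbb S^d$, where $r$ is the distance from a fixed point. For $r>0$, and $r<\pi$ on the sphere,*

$$|\nabla^{[n]}F|^2=\sum_{0\le j\le n/2}c_{n,j}(d-1)\,\Big[P_{n-2j}(\partial_r)\,D_{n-2j+1}\cdots D_{n-3}D_{n-1}\,g\Big]^2 .$$

*The product of the operators $D_\mu$ has $j$ factors.*

For the full covariant derivative we have a global estimate in every rank. Let $M=G/K$ be a symmetric space of noncompact type with base point $o$, and let $V=T_oM$. The map $\operatorname{Exp}:V\to M$ is a $K$-equivariant diffeomorphism, and we use it to regard $\lambda$ as a map on $M$.

**Theorem 3.** *If $g$ is $C^n$ near $x\in C$ and $F=g\circ\lambda$ on $M$, then, uniformly in $x$,*

$$\sum_{k=1}^n|\nabla^kF|(\operatorname{Exp}x)\approx\sum_{k=1}^nE_k(g)(x).$$

**Corollary 4.**

*(a) Let $\Omega$ be an invariant open subset of a polar representation or of $M$. Let $\mathcal X\subset L^1_{\rm loc}(\Omega)$ be a Banach lattice of functions, and let $U=\lambda(\Omega)\cap C$. Then $F=g\circ\lambda$ has weak derivatives with $|\nabla^kF|\in\mathcal X$ for $0\le k\le n$ if and only if $g\in W^{n,1}_{\rm loc}(U)$ and $E_k(g)\circ\lambda\in\mathcal X$ for $0\le k\le n$. In that case*

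$$\sum_{k=0}^n\|\nabla^kF\|_{\mathcal X}\approx\sum_{k=0}^n\|E_k(g)\circ\lambda\|_{\mathcal X}.$$

*(b) An invariant function on a polar representation is $C^n$ if and only if its restriction to $\Sigma$ is $C^n$.*

For example, take a ball of radius $\rho\in(0,\infty]$ in $\mathbb H^d$, any $n$, and any $1\le p\le\infty$. A radial function is in $W^{n,p}$ if and only if $g\in W^{n,1}_{\rm loc}(0,\rho)$ and

$$(\mathcal D^jg)^{(k-2j)}\in L^p\big((0,\rho),\sinh^{d-1}r\,dr\big)\qquad(0\le 2j\le k\le n).$$

This removes the restriction $(n-1)p<d$, as asked in [MV]. The criterion is also a direct test on $g$, whereas [MV] describes the profiles as a closure of smooth functions.

Finally, we determine when the operators $\mathcal D_\alpha$ can be dropped altogether.

**Theorem 5.** *Fix a polar representation, $n\ge1$ and $1\le p<\infty$. The following are equivalent.*

*(i) $\|\nabla^nF\|_{L^p(V)}\approx\|\nabla^ng\|_{L^p(C,w)}$ for all invariant $F\in C_c^\infty(V)$.*

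*(ii) $\|F\|_{W^{n,p}(V)}\approx\sum_{k=0}^n\|\nabla^kg\|_{L^p(C,w)}$ for all invariant $F\in C_c^\infty(V)$.*

*(iii) $n-\dfrac{m_\alpha+1}{p}\notin\{1,3,5,\dots\}$ for every $\alpha\in R$.*

For radial functions, (iii) reads $n-d/p\notin\{1,3,5,\dots\}$, while the range in [FSM] is $n-d/p<1$. The necessity of that smaller range in [DLP2] concerns a different question, namely whether every weakly differentiable profile of finite weighted norm occurs.

Proposition 1 of the arXiv version of [DS] asserts (ii) for blocks of dimensions $d_i$ whenever $1<p<\infty$ and $n>\max(0,\max_i d_i/p-1)$. Theorem 5 shows that exceptional exponents must be excluded there, for example $n=p=2$ with all $d_i=2$. We do not use that proposition.

All our pointwise statements depend only on the $n$-jet of $g$, so in their proofs we assume that $g$ is smooth.

## 2. Proof of Theorem 2

We use the classical Fischer norm $\|\sum p_\mu u^\mu\|_*^2=\sum\mu!\,p_\mu^2$ on polynomials. It has three immediate properties.

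* If $T$ is the homogeneous Taylor term of degree $k$ of $f$ at a point, then $|\nabla^kf|^2=k!\,\|T\|_*^2$ there.
* Polynomials with no common monomial are orthogonal.
* The norm is multiplicative on products of polynomials in disjoint sets of variables.

For $z\in\mathbb R^m$, expanding $e^{|z|^2/2}=\prod_ie^{z_i^2/2}$ gives

$$\sum_{j\ge0}\Big\|\frac{|z|^{2j}}{2^jj!}\Big\|_*^2\tau^j=\Big(\sum_{k\ge0}\frac{(2k)!}{4^k\,k!^2}\tau^k\Big)^m=(1-\tau)^{-m/2}.$$

Hence

$$\Big\|\frac{|z|^{2j}}{2^jj!}\Big\|_*^2=\frac{(m/2)_j}{j!}. \tag{4}$$

**Part (a).** By rotation invariance we may write $X_i=(t_i,z_i)$ with $z_i\in\mathbb R^{m_i}$ and compute at $z=0$, $t_i>0$. We use the variables $\sigma_i=t_i^2/2$, the substitution underlying the formula of [LZ]. Then $t_i^{-1}\partial_{t_i}=\partial_{\sigma_i}$, and $F$ arises from $g$ by the shift $\sigma_i\mapsto\sigma_i+|z_i|^2/2$. So the Taylor series of $F$ in $z$ is

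$$\sum_J\mathcal D^Jg(y,t)\prod_i\frac{|z_i|^{2j_i}}{2^{j_i}j_i!}. \tag{5}$$

The Taylor term of degree $n$ in all variables is obtained by replacing each $\mathcal D^Jg$ by its Taylor term of degree $n-2|J|$. Different $J$ give orthogonal summands. The three properties and (4) give the formula.

**Part (b).** We use homogeneous extension to the cone, a classical device (compare Gallot [G]). Let $(\operatorname{cs},\operatorname{sn})$ be $(\cosh,\sinh)$ or $(\cos,\sin)$. Realize the space as $\{\rho=1\}\subset\mathbb R\times\mathbb R^d$, where $\rho^2=X_0^2+\kappa|X'|^2$, with $X_0>0$ in the hyperbolic case.

Let $H$ be the extension of a function $h$ that is homogeneous of degree $k-1$. For a unit tangent vector $v$ at a point $q$, we claim that

$$\partial_\tau^kH(q+\tau v)\big|_{\tau=0}=P_k(\partial_s)\,h(\exp_q sv)\big|_{s=0}. \tag{6}$$

This is trivial for $k=0$. For $k\ge1$, put $\varphi(s)=h(\exp_qsv)$ and $\tau=\operatorname{sn}s/\operatorname{cs}s$. Then $H(q+\tau v)=(\operatorname{cs}s)^{1-k}\varphi(s)$. Both sides of (6) are therefore linear functionals of the $k$-jet of $\varphi$ at $0$, with leading term $\varphi^{(k)}(0)$.

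Let $\omega=\sqrt{-\kappa}$. Both functionals vanish on $\varphi_i=e^{(k-1-2i)\omega s}$ for $0\le i<k$. For the left side this holds because

$$(\operatorname{cs}s)^{1-k}\varphi_i=(1+\omega\tau)^{k-1-i}(1-\omega\tau)^i .$$

The $(k-1)$-jets of the $\varphi_i$ form a basis, by Vandermonde's determinant. This proves (6).

Thus $\nabla^{[n]}F(q)$ is the ordinary $n$-th derivative, along $q+T_qM$, of the extension of $F$ of degree $n-1$. This extension is $\Phi(X_0,|X'|)$, where

$$\Phi(\rho\operatorname{cs}r,\rho\operatorname{sn}r)=\rho^{n-1}g(r).$$

Take $q=(\operatorname{cs}r,\operatorname{sn}r,0)$. Tangent vectors have the form $\tau e+z$, where $e=(-\kappa\operatorname{sn}r,\operatorname{cs}r,0)$ is the unit radial vector and $z\in\mathbb R^{d-1}$. Let $\mathcal D=X_1^{-1}\partial_{X_1}$, acting on $\Phi(X_0,X_1)$. As in (5), the Taylor series in $z$ of the extension at $q+\tau e+z$ is

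$$\sum_j(\mathcal D^j\Phi)(q+\tau e)\,\frac{|z|^{2j}}{2^jj!}.$$

The computation in part (a) now gives

$$|\nabla^{[n]}F(q)|^2=\sum_jc_{n,j}(d-1)\,\big[\partial_e^{n-2j}\mathcal D^j\Phi(q)\big]^2 .$$

Since $\partial_{X_1}\rho=\kappa\operatorname{sn}r$ and $\partial_{X_1}r=\rho^{-1}\operatorname{cs}r$, we have $\mathcal D(\rho^\mu h(r))=\rho^{\mu-2}D_\mu h$. Hence

$$\mathcal D^j\Phi=\rho^{\,n-2j-1}D_{n-2j+1}\cdots D_{n-1}g .$$

Apply (6) with $k=n-2j$ along the radial geodesic. ∎

## 3. Proof of Theorem 1

### 3.1 The lower bound

Fix $\alpha\in R$. Write points of $\Sigma\oplus V_\alpha$ as $y+t\alpha+z$, with $y\in\alpha^\perp\subset\Sigma$ and $z\in V_\alpha$. By (P2), near $x$,

$$F(y+t\alpha+z)=g\big(y+\sqrt{t^2+|z|^2}\,\alpha\big).$$

Choose an orthonormal basis adapted to (P1). The components of $\nabla^nF(x)$ with all indices in $\Sigma$ contribute $|\nabla^ng|^2$. By Theorem 2(a) with one block, those with all indices in $\Sigma\oplus V_\alpha$ and at least one in $V_\alpha$ contribute

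$$\sum_{1\le j\le n/2}c_{n,j}(m_\alpha)\,|\nabla^{n-2j}\mathcal D_\alpha^jg|^2 .$$

These sets of components are disjoint for different $\alpha$. If there is only one mirror, no other components remain. This proves the first inequality in (2), its equality case, and $E_n(g)\lesssim|\nabla^nF|$.

It remains to control the components that involve several spaces $V_\alpha$. The key step is to show that $E_n(g)$ controls all lower-order quantities once a suitable invariant polynomial is subtracted.

### 3.2 Subtracting an invariant polynomial

**Lemma 6.** *For $x\in C$, $k\ge0$ and $\alpha\in\Pi$, the following hold at $x$:*

$$E_k(g)\lesssim|\nabla^kg|+|x|\,E_{k+1}(g), \tag{7}$$

$$|\nabla^kg-s_\alpha\nabla^kg|\lesssim|x|\,E_{k+1}(g). \tag{8}$$

*In (8), $s_\alpha$ acts on the tensor $\nabla^kg(x)$ and does not move the base point.*

*Proof.* Use orthonormal coordinates $(y,t)$ with $t=t_\alpha$, and write $\mathcal D=\mathcal D_\alpha$. Fix a multi-index $\mu$ with $l:=k-|\mu|\ge0$. Put

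$$u_j=\partial_y^\mu\partial_t^{\,l-2j}\mathcal D^jg\quad(0\le 2j\le l),\qquad v_j=\partial_y^\mu\partial_t^{\,l+1-2j}\mathcal D^jg\quad(2\le 2j\le l+1).$$

Then $|v_j|\le E_{k+1}(g)$ and $0<t\le|x|$. Differentiating $\partial_t\mathcal D^jg=t\,\mathcal D^{j+1}g$, as in [MV], gives

$$u_j=t\,v_{j+1}+(l-2j-1)\,u_{j+1}\qquad(0\le2j<l), \tag{9}$$

where the last term is absent if $l=2j+1$.

Solving (9) for $u_1,u_2,\dots$ in turn gives $|u_j|\le|u_0|+t\sum_i|v_i|$. As $\mu$ varies, $u_j$ runs through the components of $\nabla^{k-2j}\mathcal D^jg$. Summing over $\alpha\in\Pi$ proves (7).

If $l$ is odd, start instead from $j=(l-1)/2$ and use (9) downwards. This gives $|u_0|\lesssim t\sum_i|v_i|$. The components of $\nabla^kg-s_\alpha\nabla^kg$ are $2u_0$ for odd $l$ and $0$ for even $l$. This proves (8). ∎

**Lemma 7.** *Let $x\in C$ with $|x|\le1$, and let $g$ be smooth near $x$. There is a $W$-invariant polynomial $P$ of degree less than $n$ such that*

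$$\sum_{k=0}^nE_k(g-P)(x)\lesssim E_n(g)(x).$$

*Proof.* Let $Q$ be a $W$-invariant polynomial of degree at most $k$. It is even in each $t_\alpha$, so $\mathcal D_\alpha^jQ$ is a polynomial of degree at most $k-2j$, and is zero if $2j>k$. Subtracting $Q$ therefore leaves $E_l$ unchanged for all $l>k$.

Set $g_n=g$. We construct $g_k$ from $g_{k+1}$ for $k=n-1,\dots,0$. Let

$$T=\nabla^kg_{k+1}(x),\qquad \overline T=\frac1{|W|}\sum_{\sigma\in W}\sigma T .$$

Each $\sigma\in W$ is a product of boundedly many $s_\alpha$ with $\alpha\in\Pi$, and these act isometrically on tensors. So (8) gives $|T-\overline T|\lesssim E_{k+1}(g_{k+1})(x)$.

The polynomial $Q_k(z)=\overline T(z,\dots,z)/k!$ is $W$-invariant and satisfies $\nabla^kQ_k=\overline T$. Put $g_k=g_{k+1}-Q_k$. Then $E_l(g_k)=E_l(g_{k+1})$ for $l>k$, and (7) gives

$$E_k(g_k)(x)\lesssim E_{k+1}(g_{k+1})(x).$$

With $P=\sum_{k<n}Q_k$ we obtain $E_k(g-P)(x)=E_k(g_k)(x)\lesssim E_n(g)(x)$ for every $k\le n$. ∎

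### 3.3 The upper bounds

We prove

$$|\nabla^nF(x)|\lesssim E_n(g)(x) \tag{10}$$

for all polar representations and all $n\ge0$, by induction on the number of mirrors. Passing to slices in such an induction is a standard method of invariant theory. The case $n=0$ is trivial. If there are no mirrors, then $V=\Sigma$ and $F=g$.

Otherwise, let $\Sigma_0$ be the intersection of all mirrors. By (P1) and connectedness, $K$ fixes $\Sigma_0$ pointwise. Inequality (10) is invariant under translations by $\Sigma_0$ and under dilations. So we may assume that $x$ lies in the compact set

$$S=\{y\in\overline C:\ y\perp\Sigma_0,\ |y|=1\}.$$

Fix $y\in S$. Since $y\notin\Sigma_0$, the slice $N_y$ has fewer mirrors than $V$. Choose a linear complement $\mathfrak q$ of the Lie algebra of $K_y$ in that of $K$. By (P1),

$$\Psi:\mathfrak q\times N_y\to V,\qquad\Psi(Z,v)=e^Zv,$$

is a local diffeomorphism at $(0,y)$. It does not depend on $g$, and $F(\Psi(Z,v))=F(v)$.

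By the chain rule, there are a neighbourhood $O_y$ of $y$ and a constant $A_y$, both independent of $g$, such that

$$|\nabla^nF(x)|\le A_y\sum_{k=0}^n\big|\nabla^k(F|_{N_y})(x)\big|\qquad(x\in O_y\cap C).$$

Near $x$, the function $F|_{N_y}$ is the $K_y^0$-invariant function with profile $g$. By (P2), the wall normals of the slice belong to $\Pi$. The induction hypothesis therefore bounds the $k$-th summand by a constant times $E_k(g)(x)$.

Finitely many of the sets $O_y$ cover $S$. Hence

$$|\nabla^nF(x)|\lesssim\sum_{k=0}^nE_k(g)(x)\qquad(x\in S\cap C). \tag{11}$$

Apply (11) to $g-P$, with $P$ from Lemma 7. By (P3), $P\circ\lambda$ is a polynomial on $V$ of degree less than $n$. So the left side is unchanged, while the right side becomes $\lesssim E_n(g)(x)$. This proves (10), and hence (3).

For the second inequality in (2), put

$$Q(z)=\frac1{n!}\,\nabla^ng(x)(z-x,\dots,z-x).$$

The map $\lambda$ is the identity on $C$ and is constant on orbits, so $d\lambda_x$ is the orthogonal projection onto $\Sigma$. Subtracting $Q\circ\lambda$ from $F$ therefore removes the components of $\nabla^nF(x)$ with all indices in $\Sigma$ and changes no others.

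For $j\ge1$, the operator $\nabla^{n-2j}\mathcal D_\alpha^j$ has order $n-j<n$, so it annihilates $Q$ at $x$. Applying (10) to $g-Q$ gives

$$|\nabla^nF|^2-|\nabla^ng|^2\lesssim E_n(g-Q)^2\lesssim B_n(g)\quad\text{at }x. \qquad∎$$

### 3.4 The constant for symmetric matrices

Fix $n\ge3$. Let $A_N$ be the best constant in (2) for real symmetric $N\times N$ matrices, $N\ge n$. We show that $A_N/N^{n-2}$ lies between two positive constants depending only on $n$.

In the standard orthonormal basis, a component of $\nabla^nF(x)$ carries $2n$ matrix indices. Conjugation by diagonal sign matrices fixes $x$ and preserves $F$. So in a nonzero component each index occurs an even number of times, and at most $n$ distinct indices occur.

Such a component belongs to the restriction of $F$ to some principal $n\times n$ block, with the other entries frozen. Apply (2) to each block and sum. Each pair $i<j$ lies in $\binom{N-2}{n-2}$ blocks, so

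$$A_N\le\binom{N-2}{n-2}A_n .$$

Conversely, take $F(X)=\operatorname{tr}X^n$. Each pair $i<j$ contributes the same constant to $B_n(g)$, so $B_n(g)=O(N^2)$. For every $i_1<\dots<i_n$, the monomial $X_{i_1i_2}X_{i_2i_3}\cdots X_{i_ni_1}$ occurs in $F$ with coefficient $2n$. Thus $|\nabla^nF|^2-|\nabla^ng|^2\ge c_n\binom Nn$ with $c_n>0$, which gives the lower bound for $A_N$.

## 4. Proof of Theorem 3

Write $J_n(f,q)=\sum_{k=1}^n|\nabla^kf|(q)$. If $\Psi$ is a local diffeomorphism from a neighbourhood of $0$ in a Euclidean space to $M$, the chain rule gives

$$J_n(f,\Psi(0))\approx J_n(f\circ\Psi,0), \tag{12}$$

with constants depending on $\Psi$. They are uniform when $\Psi$ depends smoothly on a parameter in a compact set and $d\Psi_0$ is always invertible. We construct such a family that serves all $x\in C$, up to isometries of $M$.

Let $\mathfrak g=\mathfrak k\oplus V$ be the Cartan decomposition, with involution $\theta$. Given $x\in C$, put

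$$I=\{\alpha\in\Pi:t_\alpha(x)\le1\}.$$

There are finitely many possible sets $I$, so we fix one. Let

$$N_I=\Sigma\oplus\bigoplus_{\alpha\in R\cap\operatorname{span}I}V_\alpha .$$

This is a slice as in (P2), with wall normals $I$. Write $x=a+b$ with $a\perp I$ and $b\in\operatorname{span}I$. Then $[a,N_I]=0$. Also $|b|\le b_0$ for a constant $b_0$, because $0<t_\alpha(b)\le1$ for $\alpha\in I$.

Consider the positive restricted roots outside $\operatorname{span}I$. Choose a basis $Y_1,\dots,Y_l$ of the sum of their root spaces, with $Y_i\in\mathfrak g_{\beta_i}$. The vectors $\xi_i=(Y_i-\theta Y_i)/2$ form a basis of $N_I^\perp$. Each $\beta_i$ involves a simple root outside $I$, so $\beta_i(x)\ge\delta$ for a constant $\delta>0$. Put

$$\varepsilon_i=e^{-2\beta_i(x)},\qquad Z_i=\theta Y_i+\varepsilon_ie^{2\beta_i(b)}Y_i,$$

$$\Psi_{b,\varepsilon}(u,v)=\exp\Big(\sum_iu_iZ_i\Big)\cdot\operatorname{Exp}(b+v),\qquad u\in\mathbb R^l,\ v\in N_I .$$

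We have $\operatorname{Ad}(e^a)Z_i=e^{-\beta_i(a)}(\theta Y_i+Y_i)\in\mathfrak k$. Since $[a,N_I]=0$, we also have $e^a\operatorname{Exp}(b+v)=\operatorname{Exp}(x+v)$. Invariance of $F$ gives

$$F\big(e^a\,\Psi_{b,\varepsilon}(u,v)\big)=g(\lambda(x+v)). \tag{13}$$

Now let $(b,\varepsilon)$ range over the compact set given by $b\in\operatorname{span}I$, $|b|\le b_0$ and $0\le\varepsilon_i\le e^{-2\delta}$. The differential of $e^{-b}\Psi_{b,\varepsilon}$ at the origin acts as follows.

* It sends $\partial_{u_i}$ to the $V$-component of $\operatorname{Ad}(e^{-b})Z_i$, which is $-e^{\beta_i(b)}(1-\varepsilon_i)\,\xi_i$.
* On $N_I$ it equals $\sum_{k\ge0}(\operatorname{ad}b)^{2k}/(2k+1)!$, by the formula for the differential of $\operatorname{Exp}$ [H1, Ch. IV, §4]. This is a positive definite automorphism of $N_I$.

So the differential is invertible on the whole compact parameter set. Since $e^a$ is an isometry, (12) and (13) give

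$$J_n(F,\operatorname{Exp}x)\approx J_n\big((g\circ\lambda)|_{N_I},x\big),$$

with Euclidean derivatives on the right.

By (3) for the slice $N_I$, the right side is comparable to $\sum_{k=1}^nE_k(g)(x)$ with the sum over $\Pi$ restricted to $I$. For $\alpha\in\Pi\setminus I$ we have $t_\alpha(x)>1$. The product rule then bounds each omitted term by a constant times $\sum_{k=1}^n|\nabla^kg(x)|$, so these terms may be restored. ∎

## 5. Proof of Corollary 4

**(a)** Let $\Omega'=\lambda^{-1}(U)$. By (P4), $\Omega'$ is diffeomorphic to $K/Z_K(\Sigma)\times U$, with $\lambda$ as the projection. So $F\in W^{n,1}_{\rm loc}(\Omega')$ if and only if $g\in W^{n,1}_{\rm loc}(U)$, and in that case the usual chain rule holds almost everywhere.

Theorems 1 and 3 are inequalities between jets. They therefore hold almost everywhere for the weak derivatives. Together with the lattice property, this proves necessity and the norm equivalence.

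For sufficiency, the same inequalities show that the weak derivatives of $F$ on $\Omega'$, up to order $n$, lie in $L^1_{\rm loc}(\Omega)$. The relatively closed set $\Omega\setminus\Omega'$ has codimension at least two. In local coordinates, almost every line parallel to a coordinate axis therefore misses it. Apply the characterization of $W^{1,1}_{\rm loc}$ by absolute continuity on lines to $F$ and to its derivatives of order less than $n$. It shows that the derivatives on $\Omega'$ are weak derivatives on all of $\Omega$.

**(b)** Only the "if" direction needs proof. If $h(y,t)$ is smooth and even in $t=t_\alpha$, then, as in [R],

$$\mathcal D_\alpha h(y,t)=\int_0^1(\partial_t^2h)(y,\tau t)\,d\tau .$$

So $\mathcal D_\alpha h$ is again smooth and even. On every ball centred at $0$ we get $\sup|\nabla^l\mathcal D_\alpha h|\le\sup|\nabla^{l+2}h|$.

By (P3), (3) and the density of $K\cdot C$, every $W$-invariant polynomial $P$ satisfies

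$$\sup_{|X|\le\rho}|\nabla^k(P\circ\lambda)|\lesssim\sup_{|x|\le\rho}|\nabla^kP|\qquad(0\le k\le n).$$

Approximate $F|_\Sigma$ in $C^n$ on the ball of radius $\rho$ by polynomials, and average them over $W$. Their invariant extensions form a Cauchy sequence in $C^n$ on the corresponding ball of $V$, and they converge uniformly to $F$. ∎

## 6. Proof of Theorem 5

In this section $\|\cdot\|$ is the norm of $L^p(C,w)$. Every mirror is $W$-conjugate to a wall of $C$, so (iii) need only be considered for $\alpha\in\Pi$.

We need a higher-order Hardy inequality of the type found by Castro, Dávila and Wang [CDW]; see also Cianchi and Ioku [CI]. The use of oblique directions follows an idea from [CDW]. Here the directions are chosen so that the other factors of $w$ are monotone.

**Lemma 8.** *Let $\alpha\in\Pi$, $t=t_\alpha$ and $\gamma=(m_\alpha+1)/p$. Let $s\ge1$ be an integer with $s\ne\gamma$. If $u\in C_c^\infty(\Sigma)$ vanishes on $\alpha^\perp$, then*

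$$\|\nabla^{s-1}(u/t)\|\lesssim\|\nabla^su\| .$$

*Proof.* Call $e\in\Sigma$ *admissible* if $\langle e,\alpha\rangle=1$ and

$$(\gamma-s)\,\langle e,\beta\rangle>0\quad\text{for all }\beta\in R\setminus\{\alpha\}.$$

Each such $\beta$ is a nonnegative combination of $\Pi$ involving an element other than $\alpha$. So we obtain an admissible $e$ by taking $\langle e,\alpha'\rangle$ large, with the sign of $\gamma-s$, for all $\alpha'\in\Pi\setminus\{\alpha\}$. The admissible vectors thus form a nonempty open subset of the hyperplane $\langle e,\alpha\rangle=1$.

Fix an admissible $e$. Put $f=\partial_e^{s-1}(u/t)$ and $h=\partial_e^su$. Both lie in $C_c^\infty(\Sigma)$, and the product rule gives $h=t\,\partial_ef+sf$.

Let $T_\tau x=x+(\tau-1)\,t(x)\,e$. This linear map has determinant $\tau$, and $t(T_\tau x)=\tau\,t(x)$. Hence

$$\frac d{d\tau}\big[\tau^sf(T_\tau x)\big]=\tau^{s-1}h(T_\tau x).$$

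For $x\in C$ it follows that

$$f(x)=\int_0^1\tau^{s-1}h(T_\tau x)\,d\tau=-\int_1^\infty\tau^{s-1}h(T_\tau x)\,d\tau .$$

Use the first integral if $s>\gamma$ and the second if $s<\gamma$. In the chosen range of $\tau$, admissibility gives $t_\beta(T_\tau x)\ge t_\beta(x)$ for all $\beta\ne\alpha$. Thus $T_\tau C\subset C$ and $w(T_\tau x)\ge\tau^{m_\alpha}w(x)$.

A change of variables gives $\|h\circ T_\tau\|\le\tau^{-\gamma}\|h\|$. By Minkowski's inequality,

$$\|\partial_e^{s-1}(u/t)\|\le\frac{\|\partial_e^su\|}{|s-\gamma|}.$$

A homogeneous polynomial that vanishes at all admissible vectors is zero. So finitely many tensors $e^{\otimes(s-1)}$ with $e$ admissible span the symmetric tensors of order $s-1$. Summing over these $e$ proves the lemma. ∎

**(iii) ⇒ (i).** Extend the profile to $\Sigma$ as $g=F|_\Sigma$. Let $\alpha\in\Pi$ and $1\le j\le n/2$. The function $u=\partial_\alpha\mathcal D_\alpha^{j-1}g$ is smooth, compactly supported and odd in $t_\alpha$. By (iii), $s=n-2j+1$ differs from $\gamma$. Lemma 8 gives

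$$\|\nabla^{n-2j}\mathcal D_\alpha^jg\|\lesssim\|\nabla^{n-2(j-1)}\mathcal D_\alpha^{j-1}g\| .$$

Iterating, we get $\|E_n(g)\|\approx\|\nabla^ng\|$. Now (3) and (P4) give (i).

**(i) ⇒ (ii).** Combine the standard inequality $\|F\|_{W^{n,p}(V)}\lesssim\|F\|_{L^p}+\|\nabla^nF\|_{L^p}$ with (P4) and the bound $|\nabla^kg|\le|\nabla^kF|$.

**(ii) ⇒ (iii).** Suppose that $n-\gamma=i=2j-1$ for some $\alpha\in\Pi$ and some integer $j\ge1$. Since $\gamma>0$, we have $i<n$ and $2j\le n$. Use orthonormal coordinates $(y,t)$ with $t=t_\alpha$.

Choose a point of $\overline C\cap\alpha^\perp$ lying on no other mirror, and a nonzero $\phi\in C_c^\infty(\alpha^\perp)$ supported close to it. If $\dim\Sigma=1$, take $\phi=1$. Choose a nonzero $\chi\in C_c^\infty((-2,-1))$ and put

$$g_L(y,t)=\phi(y)\,t^i\,\chi(L^{-1}\log t).$$

For large $L$ we have $g_L\in C_c^\infty(C)$, so $F_L=g_L\circ\lambda\in C_c^\infty(V)$. On the support of $g_L$,

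$$e^{-2L}\le t\le e^{-L},\qquad t^{(i-n)p}\,w\approx t^{-1},$$

with constants independent of $L$.

Since $\partial_t^nt^i=0$, we have $\partial_t^ng_L=O(L^{-1}t^{i-n})$. Every other derivative of order at most $n$ is $O(t^{i-n+1})$, hence also $O(L^{-1}t^{i-n})$. Therefore

$$\sum_{k=0}^n\|\nabla^kg_L\|=O(L^{1/p-1}).$$

On the other hand, $\mathcal D_\alpha^jt^{2j-1}=(2j-1)!!\;t^{-1}$. Hence

$$\partial_t^{n-2j}\mathcal D_\alpha^jg_L=\phi(y)\,t^{i-n}\big(c\,\chi(L^{-1}\log t)+O(L^{-1})\big),$$

where $c=(-1)^n(2j-1)!!\,(n-2j)!\ne0$. By the lower bound in (2), $\|\nabla^nF_L\|_{L^p(V)}\ge c'L^{1/p}$ for large $L$, with $c'>0$. Letting $L\to\infty$ contradicts (ii). ∎

## References

[B] J. M. Ball, Differentiability properties of symmetric and isotropic functions, *Duke Math. J.* 51 (1984).

[CDW] H. Castro, J. Dávila, H. Wang, A Hardy type inequality for $W_0^{m,1}(\Omega)$ functions, *J. Eur. Math. Soc.* 15 (2013).

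[CI] A. Cianchi, N. Ioku, Canceling effects in higher-order Hardy–Sobolev inequalities, arXiv:1607.07122.

[D1] J. Dadok, On the $C^\infty$ Chevalley's theorem, *Adv. Math.* 44 (1982).

[D2] J. Dadok, Polar coordinates induced by actions of compact Lie groups, *Trans. Amer. Math. Soc.* 288 (1985).

[DLP1] J. M. do Ó, G. Lu, R. Ponciano, Sharp Sobolev and Adams–Trudinger–Moser inequalities for symmetric functions without boundary conditions on hyperbolic spaces, *Calc. Var. Partial Differential Equations* 64 (2025), Paper 255.

[DLP2] J. M. do Ó, G. Lu, R. Ponciano, Radial Sobolev embeddings on spherically symmetric Riemannian manifolds, arXiv:2602.13501.

[DS] A. Dota, L. Skrzypczak, Some properties of block-radial functions and Schrödinger type operators with block-radial potentials, arXiv:1809.00833.

[FSM] D. G. de Figueiredo, E. M. dos Santos, O. H. Miyagaki, Sobolev spaces of symmetric functions and applications, *J. Funct. Anal.* 261 (2011).

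[G] S. Gallot, Équations différentielles caractéristiques de la sphère, *Ann. Sci. École Norm. Sup.* 12 (1979).

[H1] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[H2] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[LZ] R. Lyons, K. Zumbrun, Homogeneous partial derivatives of radial functions, *Proc. Amer. Math. Soc.* 121 (1994).

[MV] Z. Mihula, J. Vybíral, Higher-order derivatives of radially symmetric functions, arXiv:2608.20941.

[O] M. Ostermann, A characterization of the subspace of radially symmetric functions in Sobolev spaces, *Commun. Contemp. Math.* 27 (2025), 2450018.

[PT] R. S. Palais, C.-L. Terng, A general theory of canonical forms, *Trans. Amer. Math. Soc.* 300 (1987).

[R] A. Rainer, Ultradifferentiable Chevalley theorems and isotropic functions, arXiv:1912.09114.

[Se] H. S. Sendov, On the higher-order derivatives of spectral functions: two special cases, arXiv:math/0404349.

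[Si] M. Šilhavý, Differentiability properties of isotropic functions, *Duke Math. J.* 104 (2000).

[Sy] J. Sylvester, On the differentiability of $O(n)$ invariant functions of symmetric matrices, *Duke Math. J.* 52 (1985).
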